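# Typical and Near-Perfect Lombardi Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lombardi drawing uses one circular arc per edge and spaces the edges evenly around every vertex. We determine the number of graphs that have such a drawing, up to a constant factor, and we describe almost all of them. In almost every Lombardi graph all but exactly two vertices have the same degree. Every Lombardi drawing of it places these vertices on a circle and the other two at points inverse in that circle. Almost all graphs, in contrast, need a second arc on almost every edge. We then show that this obstruction vanishes under a small error: every graph can be drawn with one arc per edge so that the angular resolution at each vertex is a $1-o(1)$ fraction of perfect, where the error depends only on the degree of that vertex.

## 1 Introduction

Duncan *et al.* [9] introduced Lombardi drawings as a formal model of the network diagrams of the artist Mark Lombardi. A vertex $v$ has ***perfect angular resolution*** if the tangents of consecutive edges at $v$ form angles of $2\pi/\deg(v)$. A ***Lombardi drawing*** places the vertices at distinct points, draws each edge as a circular arc or line segment that contains no other vertex, and gives every vertex perfect angular resolution. Edges may cross. A graph with such a drawing is a ***Lombardi graph***. All our graphs are finite and simple, and we count labeled graphs.

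We address two basic questions about this style. Which graphs can be drawn in it, and how close can one come for the others?

**Typical Lombardi Graphs.** All 2-degenerate graphs are Lombardi, as are all regular graphs of degree divisible by four [9]. On the negative side, Duncan *et al.* [8] found an eight-vertex non-Lombardi graph by a numerical search through its edge orderings, and linked copies of it into an infinite family. As they observe, adding edges changes the required angles, so a small counterexample says little about the graphs that contain it. Counting degrees of freedom does not settle the matter either, since dense regular graphs satisfy quadratically many constraints with linearly many parameters. To our knowledge, it was not known whether most graphs are Lombardi.

**Near-Perfect Drawings.** To draw every graph, one must relax the edges or the angles. Two arcs per edge always suffice for perfect angular resolution [8]. If one insists on single arcs, then embedding the graph in a regular graph and applying [9] gives angles of at least $2\pi/(\Delta+3)$, where $\Delta$ is the maximum degree. This can be arbitrarily far from perfect at vertices of smaller degree. Force-directed methods aim for nearly perfect angles at all vertices, but carry no guarantee [5].

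**New Results.** We prove the following.

1. A random graph $G(n,p)$ with $p\le 1/2$ and large expected degree $d=np$ is Lombardi with probability $d^{-(1/2+o(1))n}$ (Theorem 1). Hence there are non-Lombardi graphs of bounded degree and arbitrarily large girth.
2. For almost all graphs, every drawing with perfect angular resolution uses more than one arc on almost every edge (Theorem 2). The two-arc construction of [8] is thus asymptotically optimal in its total number of arcs.
3. There are $\Theta\big(n^{5/2}\,(2/(\pi n))^{n/2}\,2^{\binom n2}\big)$ Lombardi graphs on $n$ vertices. Almost all of them are regular apart from exactly two vertices, and all their drawings have the form described in the abstract (Theorem 3).
4. Every graph has a drawing with one arc per edge in which all angles at each vertex $v$ are at least $\big(1-O(\deg(v)^{-c})\big)\,2\pi/\deg(v)$, for an absolute constant $c>0$ (Theorem 4).

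**Other Related Work.** Jungeblut [15] showed that deciding whether a graph has a Lombardi drawing with a given edge ordering is $\exists\mathbb R$-complete. Much other work concerns crossing-free drawings of special classes, such as subcubic planar graphs [10], cacti [11], and knot diagrams [17]. The last of these papers also gives drawings with arbitrarily small angular error for 4-regular plane multigraphs. Cheng *et al.* [4] achieve angles $\Omega(1/\deg(v))$ for planar graphs, using two arcs per edge. With straight edges, some graphs force angles of $O(\log\Delta/\Delta^2)$ [13]. Theorem 4 is similar in spirit to the local versions of Vizing's theorem [3, 6], which bound the colors at a vertex in terms of degrees but do not spread them evenly.

Several of our tools come from elsewhere. Vanishing sums of roots of unity have been applied to rational angles in [19, 21], and polynomial pattern counting to lower bounds in graph drawing in [1]. We also use the double sampling argument of Vapnik and Chervonenkis [22], the rounding method of Beck and Fiala [2], and repeated halving by Euler partitions [14].

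## 2 Lombardi Drawings of Random Graphs

This section shows that a random graph is Lombardi essentially only when it is nearly regular. We first prove that the angle constraints force vertices onto circles, and then that vertices on a circle need equal degrees.

We measure angles in full turns, as elements of $\mathbb T=\mathbb R/\mathbb Z$, and write $e(x)=\exp(2\pi ix)$. Let $Z_k$ be the subgroup of $\mathbb T$ of order $k$, so that $Z_a\cap Z_b=Z_{\gcd(a,b)}$ and $Z_a+Z_b=Z_{\operatorname{lcm}(a,b)}$. The number of divisors of $k$ is $\tau(k)=k^{o(1)}$. Lines count as circles. Möbius transformations preserve circles and angles.

### 2.1 Rational angles force circles

The ***direction*** of an edge at an endpoint is that of its outgoing tangent. If the endpoint $u$ lies on a given circle $\Gamma$, the ***angle*** $\alpha(u,v)$ of the edge $uv$ is its direction at $u$ minus the direction of the outward normal of $\Gamma$ at $u$. For a line we fix one of the two normals. An arc makes equal angles with its chord at both ends, which gives the following form of a property from [9].

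**Property 1.** *For distinct points $z,z'$ and a direction $a$, there is a unique arc from $z$ to $z'$, possibly through $\infty$, with direction $a$ at $z$. Its direction $b$ at $z'$ satisfies*
$$a+b=2\arg(z'-z)+\tfrac12 .$$
*If both points lie on $\Gamma$, this says that the two angles of the arc sum to zero. Unless these angles are $\pm1/4$, the arc meets $\Gamma$ only at its ends.*

A ***flag*** is a pair $(z,t)$ of a point and a direction. The ***phase*** of two flags $(z,t)$ and $(z',t')$ at distinct points is $2\arg(z'-z)+\frac12-t-t'$. The flags form a ***rational pair*** if their phase is rational.

We use a theorem of Evertse [12]: for nonzero complex $a_1,\dots,a_r$, the number of solutions of $\sum a_i\xi_i=1$ in roots of unity with no vanishing subsum is bounded by a function of $r$ alone.

**Lemma 1.** *There is an integer $\kappa\ge2$ with the following property. Given four flags at distinct points, all flags that form a rational pair with each of the four lie on a union of at most $\kappa$ circles, each passing through two of the four points.*

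*Proof.* Let the four flags be $(z_i,t_i)$, and let $(z,t)$ form a rational pair with each. Put $X_i=(z-z_i)/(\bar z-\bar z_i)$. Then $X_i=e(t)e(t_i)\zeta_i$ for roots of unity $\zeta_i$.

The matrix with rows $(1,z_i,X_i,X_i\bar z_i)$ annihilates $(z,-1,-\bar z,1)$, so its determinant is zero. Expanding along the last two columns and dividing by $e(2t)$ gives
$$\sum_{1\le i<j\le4}c_{ij}\zeta_i\zeta_j=0,\qquad c_{ij}=\pm e(t_i+t_j)(\bar z_i-\bar z_j)(z_k-z_l),$$
where $\{i,j,k,l\}=\{1,2,3,4\}$. The coefficients are nonzero and do not depend on $(z,t)$.

Partition the six terms into minimal vanishing subsums. By Evertse's theorem, the ratio of two terms in one subsum has $O(1)$ possible values. If some subsum contains terms $ij$ and $ik$, then $\zeta_j/\zeta_k$ has $O(1)$ possible values. Otherwise the subsums are $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$, and multiplying the first two ratios shows that $(\zeta_1/\zeta_4)^2$ has $O(1)$ possible values.

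In either case some ratio $X_j/X_k$ lies in a fixed set of bounded size. Fixing $X_j/X_k$ fixes $\arg\frac{z-z_j}{z-z_k}$ modulo $1/2$, which confines $z$ to a circle through $z_j$ and $z_k$. ∎

**Lemma 2.** *Let $U$ and $V$ be sets of at least $3\kappa^2$ flags each, all at distinct points, such that every pair in $U\times V$ is rational. Then some circle contains all but at most two points of $U$ and all but at most two points of $V$.*

*Proof.* Lemma 1, applied to four members of $U$, gives a circle $\Gamma$ containing $3\kappa$ points of $V$. Now take any four members of $U$. One of their $\kappa$ circles contains three of these $3\kappa$ points, and so equals $\Gamma$. Thus $\Gamma$ contains two of every four points of $U$, and misses at most two points of $U$. In particular it contains $3\kappa$ points of $U$, and the same argument applies with $U$ and $V$ exchanged. ∎

A ***configuration*** gives each vertex $v$ in some subset of $\{1,\dots,n\}$ a flag $(z_v,t_v)$ and a positive integer $k_v$, with the points $z_v$ distinct. A pair $uv$ is ***compatible*** if its phase lies in $Z_{k_u}+Z_{k_v}$.

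A drawing with perfect angular resolution defines a configuration on any set of non-isolated vertices: take $k_v=\deg(v)$, and let $t_v$ be the direction of any edge at $v$. By Property 1, each edge drawn as a single arc is a compatible pair. If $v$ lies on a circle $\Gamma$, we write $s_v$ for $t_v$ minus the direction of the normal. The angles at $v$ then form the coset $s_v+Z_{k_v}$, and two vertices on $\Gamma$ have phase $-s_u-s_v$.

**Lemma 3.** *For each $\gamma>0$ there is an $r$ such that, for large $n$, every configuration has at most $r$ disjoint sets of vertices, called parts, such that each part lies on a circle and all but $\gamma n^2$ compatible pairs lie within a part.*

*Proof.* Let $h=3\kappa^2$ and $\delta=\gamma^h/2$. In any $n$-vertex graph with at least $\gamma n^2/2$ edges, convexity shows that some $h$ vertices have at least $n\binom{\gamma n}{h}/\binom nh\ge\delta n+2$ common neighbors.

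Call a circle rich if it contains at least $\delta n$ vertices. Fewer than $\gamma n^2/2$ compatible pairs fail to lie on a rich circle. Otherwise these pairs would contain a complete bipartite graph as above, and Lemma 2 would put one of its edges on a rich circle.

Two circles share at most two points, so for large $n$ there are fewer than $r=\lceil2/\delta\rceil$ rich circles. Discard the at most $r^2$ vertices that lie on more than one of them. The remaining vertices of each rich circle form a part. ∎

### 2.2 Passing to a random graph

For the rest of this section, $G=G(n,p)$ with $p\le1/2$, and $d=np$. When $d$ is large, so is $n\ge 2d$.

Lemma 3 permits $\gamma n^2$ exceptions, and a drawing is chosen after $G$ is known. We must therefore show that no drawing can concentrate the edges of $G$ on the exceptions. Call a set of vertex pairs ***definable*** if it arises as follows: take a configuration with all $k_v\le 2d$, color its vertices with at most $\sqrt d$ colors, choose some pairs of colors, and keep the compatible pairs whose colors were chosen.

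**Lemma 4.** *Fix $\gamma>0$ and let $d$ be large. With probability $1-\exp(-\Omega_\gamma(dn))$, every definable set of at most $\gamma n^2$ pairs contains at most $8\gamma dn$ edges of $G$.*

*Proof.* We first show that definable sets have only $d^{O(n)}$ distinct intersections with a fixed set $S$ of at most $2dn$ pairs. There are $d^{O(n)}$ choices for the vertex subset, the integers $k_v$, the coloring, and the pairs of colors. With these fixed, $uv$ is compatible exactly when
$$(z_u-z_v)^m=\big((\bar z_v-\bar z_u)\,e(t_u)e(t_v)\big)^m,\qquad m=\operatorname{lcm}(k_u,k_v).$$
This is an equation of degree at most $12d^2$ in the $3n$ variables $z_v,\bar z_v,e(t_v)$. Rónyai, Babai and Ganapathy [20] showed that $N$ polynomials of degree at most $D$ in $q$ variables have at most $\binom{ND+q}{q}$ zero patterns. Here this bound is $d^{O(n)}$, as claimed.

Let $G'$ be an independent copy of $G$. If a set $Q$ violates the lemma for $G$, then by Markov's inequality $|G'\cap Q|\le2\gamma dn$ with probability at least $1/2$. So it suffices to bound the probability that some definable $Q$ has
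$$|G\cap Q|-|G'\cap Q|>6\gamma dn .$$
Condition on the symmetric difference $S$ of $G$ and $G'$, which has size at most $2dn$ except with probability $\exp(-dn/3)$. Each pair in $S$ belongs to $G$ or to $G'$ according to an independent fair coin. For fixed $Q\cap S$, Hoeffding's inequality bounds the probability of the displayed event by $\exp(-9\gamma^2dn)$. A union bound over the $d^{O(n)}$ intersections completes the proof. ∎

### 2.3 Non-Lombardi graphs

A ***core*** of degree $k$ in a Lombardi drawing is a set of vertices of degree $k$ that lie on one circle and have all their angles in $Z_{2k}$.

**Lemma 5.** *Fix $0<\eta\le1/4$ and let $d$ be large. With probability $1-\exp(-\Omega_\eta(nd^{1/4}))$, every Lombardi drawing of $G$ has a core of at least $(1-\eta)n$ vertices whose degree is within $d^{2/3}$ of $d$.*

*Proof.* Let $\gamma=\eta^2/100$. With the stated probability, $G$ satisfies Lemma 4 and the following three conditions.

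* (a) All but $\gamma n$ vertices have degree within $d^{2/3}$ of $d$.
* (b) No set of at least $\gamma n$ vertices induces a subgraph of chromatic number at most $d^{3/4}$.
* (c) Any two disjoint sets of at least $\eta n/2$ vertices are joined by at least $\eta^2dn/8$ edges.

Indeed, if (a) fails, then some set of $\lceil\gamma n/2\rceil$ vertices has a degree sum that differs from its mean by $\Omega(\gamma nd^{2/3})$. For a fixed set this has probability $\exp(-\Omega(\gamma nd^{1/3}))$ by Chernoff's bound. For (b), a fixed coloring of a fixed set has at least $\gamma^2n^2/(4d^{3/4})$ monochromatic pairs, so it is proper with probability at most $\exp(-\gamma^2nd^{1/4}/4)$. For (c), a fixed pair of sets fails with probability $\exp(-\Omega(\eta^2dn))$. Each union bound has only $d^{O(n)}$ terms.

Given a Lombardi drawing, apply Lemma 3 to its configuration on the vertices whose degrees are as in (a). By Lemma 4, at most $8\gamma dn$ edges among these vertices do not lie within a part.

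Call a vertex $v$ of a part *skew* if $k_vs_v\notin\{0,1/2\}$. Color it by its part, by its degree, and by whether $k_vs_v$ lies in $(0,1/2)$ or in $(1/2,1)$. Adjacent vertices of the same degree $k$ in the same part satisfy $ks_u=-ks_v$, so this coloring is proper. It has $O_\gamma(d^{2/3})$ colors, so by (b) fewer than $\gamma n$ vertices are skew. Discard them. At least $(1-2\gamma)n$ vertices remain, and each remaining vertex $v$ of a part has its angles in $Z_{2k_v}$.

Consider a remaining edge $uv$ within a part, with $k_u\ne k_v$. Its angle at $u$ lies in $Z_{2k_u}\cap Z_{2k_v}$, so it has order at most $2|k_u-k_v|\le4d^{2/3}$. The group $Z_{2k_u}$ has at most $4d^{2/3}\tau(2k_u)\le\gamma d$ such elements, and distinct edges at $u$ have distinct angles. Hence there are at most $\gamma dn$ such edges.

Group the remaining vertices into classes by part and degree, with each vertex outside the parts forming its own class. At most $9\gamma dn<\eta^2dn/8$ edges join different classes. If every class had fewer than $(1-\eta)n$ vertices, we could divide the classes into two groups of at least $\eta n/2$ vertices each, contradicting (c). So some class is the required core. ∎

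For the matching lower bound we need a standard fact.

**Lemma 6.** *Among degree sequences with a given sum, one whose entries differ by at most one is realized by the largest number of graphs.*

*Proof.* Suppose that $d_u\ge d_v+2$. Fix all of the graph except, for each other vertex adjacent to exactly one of $u$ and $v$, which of the two it is adjacent to. The number of completions with the given degrees is $\binom{a+b}{a}$, where $a-b=d_u-d_v$. Moving one unit of degree from $u$ to $v$ raises this to $\binom{a+b}{a-1}$. ∎

**Theorem 1.** *For every $\eta>0$ there is a $d_0$ such that, whenever $p\le1/2$ and $d=np\ge d_0$,*
$$d^{-(1/2+\eta)n}\le\Pr[\,G(n,p)\text{ is Lombardi}\,]\le d^{-(1/2-\eta)n}.$$

*Proof.* Assume $\eta\le1/4$. For the upper bound, Lemma 5 leaves us to bound the probability that some set $S$ of $\lfloor(1-\eta)n\rfloor$ vertices has a common degree $k$. Fix $S$ and $k$, and condition on the edges inside $S$. The numbers of edges leaving $S$ from its vertices are independent binomial variables of variance at least $\eta d/2$. Each takes its required value with probability $O((\eta d)^{-1/2})$. Summing over the at most $n2^n$ choices of $S$ and $k$ gives the bound.

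For the lower bound, let $k$ be a multiple of four with $|k-d|\le2$. Every $k$-regular graph is Lombardi [9]. With probability $\exp(-O(n))$, the graph $G$ has exactly $kn/2$ edges. Given this, each degree has mean $k$ and variance at most $k$, so $\sum_v|\deg(v)-k|\le2n\sqrt k$ with probability at least $1/2$. Only $O(\sqrt k)^n$ sequences satisfy this inequality, and by Lemma 6 the constant sequence is the most likely of them. ∎

**Corollary 1.** *There is a constant $\Delta$ such that non-Lombardi graphs of maximum degree at most $\Delta$ exist with arbitrarily large girth.*

*Proof.* Fix $d>16$ for which Theorem 1 holds with $\eta=1/4$, and fix $g$. Each vertex has degree at most $2d$ with probability at least $1/2$. By Harris's inequality for decreasing events, $G$ has maximum degree at most $2d$ and girth greater than $g$ with probability at least
$$2^{-n}\prod_{j=3}^g(1-p^j)^{n^j}=\Omega_{d,g}(2^{-n}).$$
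For large $n$ this exceeds $d^{-n/4}$. ∎

### 2.4 Poly-arc drawings

One might hope to repair a non-Lombardi graph by giving a second arc to only a few edges. For random graphs this is impossible.

**Theorem 2.** *Let $p\le1/2$ and $np\to\infty$. With probability $1-o(1)$, in every drawing of $G(n,p)$ with perfect angular resolution, only an $o(1)$ fraction of the edges are single arcs.*

*Proof.* Let $g=d^{1/10}$. Call a pair of vertices *resonant* if one of their degrees lies outside $[1,2d]$ or the gcd of their degrees exceeds $g$.

Condition on whether a given pair is an edge. The two degrees are then independent and unimodal, with point probabilities $O(d^{-1/2})$. So a degree is divisible by a given $q$ with probability $O(1/q+d^{-1/2})$. Summing over the divisors $q>g$ of the other degree shows that the pair is resonant with probability $o(1)$. With probability $1-o(1)$, therefore, only $o(n^2)$ pairs and $o(dn)$ edges are resonant, and $G$ has $\Theta(dn)$ edges.

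Fix $\gamma>0$. Given a drawing, apply Lemma 3 to its configuration on the vertices with degree in $[1,2d]$. Call a vertex *light* if it is compatible with fewer than $\gamma n$ vertices of its part. The compatible pairs that are not within a part, or that have a light endpoint, form a definable set of size at most $2\gamma n^2$. By Lemma 4 they include at most $16\gamma dn$ edges. Let $B$ be the set of all other non-resonant single-arc edges. As $\gamma$ is arbitrary, it suffices to show that $|B|=o(dn)$.

Count the triples $(u,v,w)$ of distinct vertices in one part such that $uv\in B$ and $vw$ is compatible. There are at least $|B|(\gamma n-1)$ of them. A resonant pair $(u,w)$ extends to at most $2d$ triples.

Now let $(u,w)$ be non-resonant. In any triple,
$$\alpha(u,v)\in -s_v+Z_{k_v}\subseteq s_w+Z_{k_vk_w}.$$
For two choices $v$ and $v'$, the difference $\alpha(u,v)-\alpha(u,v')$ therefore lies in $Z_{k_u}\cap Z_{k_vk_{v'}k_w}$, a group of order at most $g^3$. At most $g^6$ elements of $\mathbb T$ have order at most $g^3$, so $(u,w)$ extends to at most $g^6$ triples. Hence $|B|(\gamma n-1)\le g^6n^2+o(dn^2)$, and $|B|=o(dn)$. ∎

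## 3 The Typical Lombardi Graph

We now take $p=1/2$ and $n$ large, and sharpen Theorem 1 to within a constant factor. Put $\rho_n=(2/(\pi n))^{n/2}$.

### 3.1 Nearly regular graphs

Consider a degree sequence with even sum and mean $\bar d\in[n/3,2n/3]$, and suppose that $|d_j-\bar d|\le2\sqrt n\log n$ for all $j$ and $\sum_j|d_j-\bar d|\le n$. Let $\lambda=\bar d/(n-1)$ and $E=\lambda^\lambda(1-\lambda)^{1-\lambda}$. In this range, the formula of McKay and Wormald [18] says that the number of graphs with this sequence is
$$\Theta\Big(E^{\binom n2}\prod_j\tbinom{n-1}{d_j}\Big).$$
Its probability in $G(n,1/2)$ is thus $\Theta\big((2E)^{-\binom n2}\prod_j b(d_j)\big)$, where $b$ is the mass function of the binomial distribution with parameters $n-1$ and $\lambda$. Stirling's formula gives
$$b(d_j)=\big(2\pi n\lambda(1-\lambda)\big)^{-1/2}\exp\Big(-\Theta\Big(\frac{(d_j-\bar d)^2}{n}\Big)+O\Big(\frac{1+|d_j-\bar d|}{n}\Big)\Big).$$
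Since $\log(2E)=\Theta((\lambda-1/2)^2)$, the probability of the sequence is
$$\Theta(\rho_n)\exp\Big(-\Theta\Big(\big(\bar d-\tfrac{n-1}2\big)^2+\tfrac1n\sum_j(d_j-\bar d)^2\Big)\Big).\tag{1}$$

The mean degree lies outside $[n/3,2n/3]$ with probability $\exp(-\Omega(n^2))$. So there are $\Theta(\rho_n2^{\binom n2})$ regular graphs, and by Lemma 6 every degree sequence has probability $O(\rho_n)$.

**Lemma 7.** *Let $J$ be a set of $j\le n/2$ vertices, let $A$ be an event determined by the edges meeting $J$, and let $k$ be an integer. The probability that $A$ holds and all vertices outside $J$ have degree $k$ is $O(n^j\rho_n\Pr[A])$.*

*Proof.* Once the edges meeting $J$ are fixed, the rest of the graph must have one specific degree sequence. This has probability $O(\rho_{n-j})$. Also $\rho_{m-1}/\rho_m=O(\sqrt m)$, so $\rho_{n-j}\le n^j\rho_n$. ∎

Call a graph ***well mixed*** if it has the following properties.

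* (M1) Every degree is within $\sqrt n\log n$ of $n/2$.
* (M2) For any three vertices, each of the eight patterns of adjacency to them occurs at $n/10$ or more other vertices.
* (M3) Any two disjoint sets of at least $n/100$ vertices are joined by more than $3n$ edges.

**Lemma 8.** *The probability that $G(n,1/2)$ has $n-2$ vertices of equal degree and is not well mixed is $o(\rho_n)$.*

*Proof.* Property (M3) fails with probability $\exp(-\Omega(n^2))$. A given vertex violates (M1), or a given triple violates (M2), with probability $\exp(-\Omega(\log^2n))$. Apply Lemma 7 with $J$ consisting of the violating vertices and the two vertices whose degrees are unconstrained. There are only polynomially many choices of these vertices and of $k$. ∎

### 3.2 Drawings with two exceptional vertices

Two vertices of a different degree can be accommodated by moving them off the circle. We combine this idea with the 2-factor construction of [9].

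**Lemma 9.** *Let $n$ be large. Suppose that a well-mixed graph has two vertices $v,v'$ of degree $\ell\equiv2\pmod4$, and that all other vertices have the same degree $k\equiv0\pmod4$. Then the graph is Lombardi.*

*Proof.* We put $v$ at $0$, $v'$ at $\infty$, and all other vertices on the unit circle $\Gamma$. Each vertex on $\Gamma$ will use the $k$ odd multiples of $1/(2k)$ as its angles. None of these is $0$, $1/2$ or $\pm1/4$. The edges at $v'$ are rays, and $v'$ has perfect angular resolution when their directions are equally spaced. At the end, a Möbius transformation sends a point off the drawing to $\infty$.

Let a vertex be at position $\theta$, meaning at the point $e(\theta)$, and consider an arc leaving it at angle $\alpha$. Property 1 gives two facts.

* If the arc goes to $0$, its direction there is $\theta-\alpha+\frac12$. Its circle meets $\Gamma$ again at position $\theta+\frac12-2\alpha$.
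* If the arc goes to $\infty$, it is a ray of direction $\theta+\alpha$. Its line meets $\Gamma$ again at position $\theta+\frac12+2\alpha$.

Divide the vertices other than $v,v'$ into sets $N_0,N_1,N_2,N_3$, adjacent respectively to both, to $v$ only, to $v'$ only, and to neither. Then $|N_1|=|N_2|\ge n/10$. There is a perfect matching between $N_1$ and $N_2$. Otherwise Hall's theorem gives nonempty $X\subseteq N_1$ and $Y\subseteq N_2$ with no edge between them and $|X|+|Y|>|N_1|$. By (M2) both sets have more than $n/10$ vertices, which contradicts (M3).

Let $\beta_1,\beta_2,\beta_3$ be $\frac1{2k},\frac5{2k},\frac9{2k}$. Assign one of these values $\beta(f)$ to each matching edge $f$, using the three values as evenly as possible. No value is used on more than half of the edges, so there is a permutation $\sigma$ of the matching with $\beta(\sigma f)\ne\beta(f)$ for all $f$. Give the vertices of $N_0$ and the matching edges distinct labels $\delta(\cdot)\in Z_\ell$.

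* Put $u\in N_0$ at position $\delta(u)+\beta_1$. Join it to $v$ at angle $\beta_1$ and to $v'$ at angle $-\beta_1$.
* For a matching edge $f=xy$ with $x\in N_1$, put $x$ at $\delta(f)+\beta(f)$ and $y$ at $\delta(\sigma f)+\beta(f)$. Draw the path $vxyv'$, with each of $x$ and $y$ using angle $\beta(f)$ toward its predecessor and $-\beta(f)$ toward its successor.

The directions at $v$ are now the labels plus $1/2$, and the directions of the rays are the labels. If $vv'$ is not an edge, the labels exhaust $Z_\ell$. If it is an edge, one element $\delta_0$ is unused, and we choose the labeling so that $\delta_0+\frac12$ labels a matching edge. We then move the vertex of $N_2$ at position $\delta_0+\frac12+\beta_i$ to $\delta_0+\beta_i$. The direction $\delta_0+\frac12$ is now free at both $v$ and $v'$, and we draw $vv'$ as the ray in that direction. In both cases $v$ and $v'$ have perfect angular resolution.

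The positions assigned so far are distinct. Indeed $\ell\ne k$ and $\ell/k\to1$, so $k\nmid4\ell$, and the $\beta_i$ lie in different cosets of $Z_\ell$. Two vertices placed with the same label use different values $\beta_i$, by the choice of $\sigma$.

For $i=1,2,3$ in turn, consider the graph of unused edges on the vertices other than $v,v'$ that have not yet used $\pm\beta_i$. It contains $N_3$. At most five edges at each vertex, and at most $3n$ in total, have been removed from it. By (M2), deleting up to $n/40$ vertices leaves only components of size greater than $n/100$, and by (M3) there is just one such component. Also by (M3), its independence number is at most $n/40$. Its connectivity is thus at least its independence number, so it has a Hamiltonian cycle by the Chvátal–Erdős theorem [7]. Orient this cycle, and give each of its edges angle $\beta_i$ at the tail and $-\beta_i$ at the head.

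The remaining edges form a $(k-6)$-regular graph. By Petersen's theorem it splits into 2-factors, and we treat these in the same way with the remaining pairs of opposite angles. Every vertex on $\Gamma$ now uses each of its angles once.

It remains to keep edges away from other vertices. All positions assigned so far lie in $\frac1{2k}+\Lambda$, where $\Lambda=Z_{k/2}+Z_\ell$. The congruences on $k$ and $\ell$ imply that $\Lambda$ contains $1/2$ but no odd multiple of $1/k$. So if $\theta$ is an assigned position and $\alpha$ is one of our angles, then $\theta+\frac12\pm2\alpha$ is not an assigned position. By the two facts above, no edge from $\Gamma$ to $v$ or $v'$ passes through another placed vertex of $\Gamma$, and no edge between placed vertices of $\Gamma$ passes through $v$ or $v'$. An edge from $\Gamma$ cannot contain both $0$ and $\infty$, because its angle is not $0$ or $1/2$. The ray $vv'$ crosses $\Gamma$ at a position in $\Lambda$, which is unoccupied. Finally, we place the vertices of $N_3$ one at a time. Each has only finitely many positions to avoid. ∎

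### 3.3 Counting Lombardi graphs

**Theorem 3.** *The number of Lombardi graphs on $n$ labeled vertices is*
$$\Theta\Big(n^{5/2}\Big(\frac2{\pi n}\Big)^{n/2}2^{\binom n2}\Big),$$
*which is $\Theta(n^{5/2})$ times the number of regular graphs. In all but an $o(1)$ fraction of them, $n-2$ vertices share one degree and the other two share a different degree, and every Lombardi drawing places the former on a circle and the latter at two points inverse in that circle.*

*Proof.* For the lower bound, fix a multiple $k$ of four within $2$ of $n/2$. There are $\binom n2$ choices of $\{v,v'\}$ and $\Theta(\sqrt n)$ choices of $\ell\equiv2\pmod4$ with $|\ell-k|\le\sqrt n$. By (1), each resulting degree sequence has probability $\Theta(\rho_n)$. By Lemmas 8 and 9, $G$ is Lombardi with probability $\Omega(n^{5/2}\rho_n)$.

From now on we may ignore events of probability $o(n^{5/2}\rho_n)$. By Lemma 5, we may assume that every Lombardi drawing of $G$ has a core $C$ with at least $0.99n$ vertices and with degree $k$ within $n^{2/3}$ of $n/2$. Take such a drawing, and apply a Möbius transformation that keeps the vertices finite and makes the circle $\Gamma$ of the core the real line. All edge directions at core vertices then lie in $\frac14+Z_{2k}$, so any two core vertices form a rational pair. Call a vertex *exceptional* if its degree is not $k$. We make two observations.

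*(i) An exceptional vertex $v$ with degree in $[0.45n,0.55n]$ is not on $\Gamma$.* Otherwise its edges to $C$ would have distinct angles in $(s_v+Z_{k_v})\cap Z_{2k}$. This set has size at most $\gcd(k_v,2k)\le2|k_v-k|\le0.11n$, but $v$ has at least $0.44n$ neighbors in $C$.

*(ii) Given three flags at distinct points off $\Gamma$, at most $2\kappa+1$ vertices of $C$ form rational pairs with all three.* To see this, add any core vertex as a fourth flag in Lemma 1. Each resulting circle passes through a point off $\Gamma$, so it meets $\Gamma$ at most twice.

Suppose that the set $J$ of exceptional vertices has size $j\ge3$. We know that $j\le n/100$. By (i) and (ii), every triple in $J$ either contains a vertex whose number of neighbors outside $J$ is not in $[0.45n,0.54n]$, or has at most $0.02n$ common neighbors outside $J$. For fixed $J$ and a fixed triple, this event has probability $\exp(-\Omega(n))$, and the events for disjoint triples are independent. Summing Lemma 7 over $k$ and $J$ bounds the probability of this case by
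$$\sum_{j\ge3}n\cdot n^j\cdot O(n^j\rho_n)\exp\big(-\Omega(n\lfloor j/3\rfloor)\big)=o(\rho_n).$$
So we may assume that $j\le2$ and, by Lemma 8, that $G$ is well mixed. Estimate (1) now applies, with $\bar d=k+o(1)$. When we sum it, the choice of $k$ contributes a factor $O(1)$, and the choice of an exceptional degree contributes $O(\sqrt n)$. The cases $j=0$ and $j=1$ thus have total probability $O(n^{3/2}\rho_n)$, and we may ignore them.

Let $v$ and $v'$ be the two exceptional vertices. By (i) they lie off $\Gamma$. By (M2), any three vertices have at least $0.09n$ common neighbors in $C$, so by (ii) all other vertices lie on $\Gamma$. The reflected flag $(\bar z_v,-t_v)$ forms a rational pair with every neighbor of $v$ in $C$. Applying (ii) to $v$, to $v'$, and to this flag shows that $z_{v'}=\bar z_v$. Thus $v$ and $v'$ are inverse in $\Gamma$.

Finally we compare their degrees. For a common neighbor $u\in C$, let $b_u$ and $b'_u$ be the directions of the edges $vu$ and $v'u$ at $v$ and $v'$. Adding the equations of Property 1 for these two edges gives $b_u+b'_u\in Z_{2k}$. So all differences of the values $b_u$ lie in $Z_{k_v}\cap Z_{2kk_{v'}}$. There are at least $n/10$ such values, and hence
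$$n/10\le2\gcd(k_v,k)\gcd(k_v,k_{v'}).$$
If $k_v\ne k_{v'}$, then by (M1) both gcds are at most $2\sqrt n\log n$, so both are at least $\sqrt n/(40\log n)$. Given $k$, this leaves $O(\tau(k)\log^2n)=n^{o(1)}$ choices for $k_v$, and then $n^{o(1)}$ choices for $k_{v'}$. By (1), this case has probability at most $n^{2+o(1)}\rho_n$, and we may ignore it. The remaining case, $k_v=k_{v'}$, has probability $O(n^{5/2}\rho_n)$ by (1). ∎

## 4 Near-Perfect Drawings of All Graphs

The obstructions above are arithmetic, and they depend on the angles being exact. In this section we show that a vanishing error removes them for every graph.

We place the vertices on a circle. By Property 1, it suffices to give each edge $uv$ two ***labels*** $\alpha(u,v)=-\alpha(v,u)$ in $\mathbb T$ so that the labels at each vertex are well separated. We will find a fractional assignment of edges to short intervals and then round it.

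### 4.1 Rounding periodic assignments

The first lemma is a known form of Beck–Fiala rounding [2, 16]. We include its short proof.

**Lemma 10.** *Suppose that each of finitely many agents has a probability distribution on finitely many options. Option $x$ puts load $a_j(x)\ge0$ on resource $j$, which has tolerance $w_j>0$, and $\sum_ja_j(x)/w_j\le1$ for every $x$. Then each agent can select one option so that the total load on each resource $j$ exceeds its expectation by at most $w_j$.*

*Proof.* Scale so that all $w_j=1$, and let $y_x$ be the probability of option $x$. Call $x$ open if $0<y_x<1$. Retire resource $j$ permanently as soon as $\sum_{x\text{ open}}a_j(x)(1-y_x)\le1$. Its load can then grow by at most $1$ more.

Suppose that $N>0$ options are open and that they belong to $A$ agents. Then $\sum_{x\text{ open}}(1-y_x)=N-A>0$, so fewer than $N-A$ resources are unretired. Hence some nonzero change in the open probabilities preserves each agent's total and each unretired load. Move in this direction until an option ceases to be open, and repeat. ∎

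An additive error is useless for intervals that can hold only one label. Periodicity lets us round on large groups of intervals instead, and then split the groups without loss.

**Lemma 11.** *Suppose that each vertex $v$ has a power of two $F_v$ and a finite family of disjoint intervals in $\mathbb T$, called slots. Suppose that this family is invariant under translation by $1/F_v$ and that no slot meets $Z_{2F_v}$. Put $F_{uv}=\min(F_u,F_v)$, and let $F_v^*$ be the minimum of $F_{uv}$ over the edges at $v$.*

*Suppose that each edge $uv$ has random labels $\alpha(u,v)=-\alpha(v,u)$, lying in slots of $u$ and $v$ respectively, whose distribution is invariant under translation by $1/F_{uv}$. If each slot of each non-isolated vertex $v$ receives at most $1-5/F_v^*$ labels in expectation, then the edges can be labeled within the slots so that no slot receives two labels.*

*Proof.* For a power of two $F\le F_v$, an $F$-*orbit* at $v$ is the set of $F$ translates of one of its slots by $Z_F$. We let $F$ run down through the powers of two to $1$, and call an edge *active* once $F\le F_{uv}$. We maintain labels for the active edges so that each $F$-orbit holds at most five more labels than it receives from these edges in expectation.

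Consider the step from $2F$ to $F$. A label of an already active edge can be written uniquely, modulo $Z_F$, as $x+b/(2F)$ with $b\in\{0,1\}$ and $0<|x|<1/(4F)$. The slots at the endpoints of this edge avoid $Z_{4F}$. So the sign of $x$ is constant on each of their $2F$-orbits, and $b$ distinguishes the two $F$-orbits within it. The two labels of an edge have opposite signs and the same bit $b$. We may change this bit by shifting the labels by $\pm1/(2F)$.

The already active edges therefore form a bipartite multigraph on the $2F$-orbits. Coloring alternately along an Euler partition, we can choose the bits so that each value occurs at most $\lceil N/2\rceil$ times at an orbit holding $N$ labels. If the expectation for this orbit is $\mu$, then each half receives at most $\mu/2+3$ labels, and by invariance each half has expectation $\mu/2$.

Next we label the newly active edges using Lemma 10. The options are the pairs of slots that occur with positive probability, and the resources are the $F$-orbits, each with tolerance $2$. This restores the invariant.

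When $F=F_v^*$, all edges at $v$ are active, and each $F$-orbit at $v$ holds at most $(F-5)+5=F$ labels. Each later step halves this bound. At $F=1$ each slot holds at most one label. ∎

### 4.2 One arc per edge

**Theorem 4.** *There is a constant $C_0$ with the following property. Every graph has a drawing in which each edge is a single arc containing no other vertex, and in which any two edges at a vertex $v$ form an angle of at least*
$$\frac{2\pi}{\deg(v)+C_0\deg(v)^{299/300}}\quad\text{radians}.$$
*Furthermore, the vertices can be placed at any prescribed distinct points of a circle.*

*Proof.* Let $c=1/300$, let $D_0$ be a sufficiently large constant, and put
$$D_v=\max(\deg(v),D_0),\qquad \varepsilon_v=D_v^{-c}.$$
Let $M_v$ and $F_v$ be the largest powers of two not exceeding $D_v^{1/2}$ and $D_v^{6c}$ respectively. We omit subscripts when a single vertex is under discussion.

Call an edge $uv$ with $D_u\le D_v$ *steep* if $D_u\le D_v^{1/3}$, and *level* otherwise. For a vertex with $\ell$ level edges, put
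$$K'=\Big\lceil\frac{\ell+4\varepsilon D}{M}\Big\rceil,\qquad K''=\Big\lceil\frac{D-\ell+\varepsilon D}{M}\Big\rceil,\qquad K=K'+K'',\qquad w=\frac1{M(K+1)}.$$
Then $D\le1/w\le(1+6\varepsilon)D$.

*Step 1: Choosing ports.* At each vertex, divide $\mathbb T$ into $M$ equal blocks. In each block place $K$ *ports*, at distances $(\xi+i)w$ from its start for $0\le i<K$, where $\xi$ is uniform in $[0,1)$. Select $K'$ of these ports uniformly at random, and make each selected port the left end of a slot of length $\varepsilon w$. The other $K''$ ports are reserved for steep edges. Make these choices independently in the first $M/F$ blocks, and repeat them with period $1/F$. Any two ports of the vertex are at least $w$ apart.

Let $f_v$ be the uniform probability density on the slots of $v$. Then $f_v\le\varepsilon_v^{-2}$. We claim that the choices can be made so that
$$\Big|\int_{\mathbb T} f_u(x)f_{u'}(s\pm x)\,dx-1\Big|\le\max(D_u,D_{u'})^{-1/5}\tag{2}$$
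for all $s\in\mathbb T$, both signs, and all distinct $u,u'$ joined by a path of one or two level edges.

Treat the vertices in nondecreasing order of $D$. When we reach $u$, with $D=D_u$, at most $2D^4$ earlier vertices $u'$ are relevant, and each has $f_{u'}\le\varepsilon_u^{-2}$. The function $\mathbb E f_u$ is a density bounded by $1+1/K$. So the mean of the integral in (2) is within $2\varepsilon^{-2}/K\le D^{-0.49}$ of $1$.

The integral is a sum of $R=M/F\ge D^{0.48}/2$ independent terms, each in $[0,\varepsilon^{-2}/R]$. By Hoeffding's inequality, it differs from its mean by more than $D^{-1/5}/3$ with probability $\exp(-\Omega(D^{1/15}))$. The function $f_u$ has total variation $O(D\varepsilon^{-2})$, so the integral is $D^2$-Lipschitz in $s$. A union bound over $u'$, the sign, and $\lceil D^3\rceil$ equally spaced values of $s$ proves the claim.

Since (2) holds for every $s$, it remains true if we rotate the blocks, ports and slots of each vertex by its own arbitrary amount. We use this freedom for the steep edges.

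*Step 2: Steep edges.* Suppose that a vertex has $m^+$ steep edges to vertices of higher degree and $m^-$ to vertices of lower degree. Assign the former to distinct reserved ports, using at most $\lceil m^+/M\rceil$ in each block. For each such edge $uv$, with $D_u<D_v$, the rotation of $u$ determines a tentative label $\alpha(u,v)$ at the assigned port, and with it $\alpha(v,u)$.

Apply Lemma 10 with the vertices as agents, each choosing a uniformly random rotation. The resources are the fixed intervals $[i/M_v,(i+1)/M_v)$ at each vertex $v$, with tolerance $D_v^{1/3}$. They are loaded by the tentative labels of steep edges from lower neighbors. Each agent has finitely many distinct load vectors. A rotation of $u$ puts unit load on at most $D_u$ resources, each of tolerance at least $D_u$, so the lemma applies. It gives rotations for which each interval at $v$ receives at most $m^-/M+D^{1/3}$ of these labels. Fix these rotations.

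The number of reserved ports still free in each block of $v$ is at least
$$K''-\lceil m^+/M\rceil\ \ge\ m^-/M+\varepsilon D/M-1\ \ge\ m^-/M+D^{1/3}.$$
So we can move the labels received by each interval to distinct free reserved ports of the block that starts in that interval. For each edge $uv$ this moves the label at the lower endpoint $u$ by at most
$$2/M_v\le4D_v^{-1/2}\le4D_u^{-3/2}\le\varepsilon_uw_u .$$

*Step 3: Level edges.* Fix $v$, and let $S_v(x)=\sum_uf_u(-x)$, summed over its $\ell$ level neighbors. These have $D^{1/3}<D_u<D^3$, so $f_u\le D^{6c}$. By (2),
$$\int(S_v-\ell)^2=\sum_{u,u'}\Big(\int f_uf_{u'}-1\Big)\le D^{1+6c}+D^{2-1/15}\le2D^{2-20c}.$$
Call a slot of $v$ *overloaded* if the average of $S_v$ on it exceeds $\ell+\varepsilon D$. By the Cauchy–Schwarz inequality, the overloaded slots have total length at most $2D^{-18c}$. Delete these slots, the at most $2F$ slots that meet $Z_{2F}$, and all their translates by $Z_F$. The deleted length is at most $3D^{-12c}$. The functions $f_v$ are left unchanged.

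For a level edge $uv$, let $\hat D=\max(D_u,D_v)$ and consider the function $f_v(x)f_u(-x)$. It is bounded by $D_v^{8c}$, so the deleted slots of $v$ account for at most $3D_v^{-4c}\le3\hat D^{-4c/3}$ of its integral. The same holds for $u$. Restrict the function to those $x$ for which $x$ and $-x$ lie in surviving slots of $v$ and $u$ respectively. By (2), its integral is still at least
$$1-\hat D^{-1/5}-6\hat D^{-4c/3}\ \ge\ 1-\hat D^{-c}.$$
Normalize the restricted function, and use it as the density of $\alpha(v,u)$. This distribution is invariant under translation by $1/F_{uv}$.

The expected number of labels in a surviving slot $I$ of $v$ is at most
$$\frac1{1-\varepsilon}\int_If_vS_v\ \le\ \frac{\ell+\varepsilon D}{(1-\varepsilon)MK'}\ \le\ \frac{\ell+\varepsilon D}{(1-\varepsilon)(\ell+4\varepsilon D)}\ \le\ 1-\varepsilon .$$
In the graph of level edges, $F_v^*\ge D^{2c}/2\ge5/\varepsilon$. Lemma 11 therefore labels the level edges so that no slot is used twice.

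*Step 4: The drawing.* Each label at $v$ is now within $\varepsilon w$ of a port, and different labels have different ports. So any two labels at $v$ are at distance at least
$$(1-2\varepsilon)w>\frac1{(1+9\varepsilon)D}.$$
Place the vertices at the prescribed points. Perturb the two labels of each edge by tiny opposite amounts, avoiding $\pm1/4$ and the one value for which its arc passes through $\infty$. Property 1 now gives the drawing, with $C_0=2D_0+9$. ∎

## 5 Conclusions

Exact Lombardi drawings are, for almost all graphs that have them, a consequence of near-regularity. Asymptotically perfect drawings, on the other hand, exist for all graphs. Our constants are very large and we have not tried to optimize them. The following questions are left open.

1. What is the smallest possible additive term in Theorem 4? Can angles of $2\pi/(\deg(v)+O(1))$ always be achieved if the vertices may leave the circle?
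2. Theorem 4 bounds the angles from below. Can all angles between consecutive edges also be kept below $(1+o(1))\,2\pi/\deg(v)$?
3. Is there a sharp threshold in $d$ for $G(n,d/n)$ to be Lombardi, and what is the least $\Delta$ in Corollary 1?
4. Is every regular graph Lombardi?
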